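\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\textup{C}}
\newcommand{\tw}{\textup{tw}}
\newcommand{\ind}[1]{\langle #1\rangle}

\begin{document}

\title{\large\bf An elementary proof of the Frick--Grohe theorem\\
on locally tree-decomposable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

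\begin{abstract}
Frick and Grohe proved that first-order properties can be decided in
linear time on locally tree-decomposable classes of structures, and in
time $O(n^{1+1/k})$, for every $k\ge1$, on classes of bounded local
tree-width.

We give a short proof of both statements from first principles. It uses
neither Gaifman's theorem nor Courcelle's theorem, and the algorithm
never computes a tree-decomposition. One Ehrenfeucht--Fra\"iss\'e game
shows that the quantifiers of a sentence can be confined to boundedly
many balls, which are found by breadth-first search. On bounded
tree-width, quantifiers are eliminated by adding unary functions that
keep the tree-width bounded.
\end{abstract}

\section{Introduction}
An algorithmic meta-theorem solves all problems definable in some logic
at once, provided that the inputs come from a suitable class. The model
for such results is Courcelle's linear time algorithm for monadic
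second-order logic on structures of bounded tree-width \cite{cou90}. For
first-order logic, Seese \cite{see96} obtained linear time on structures
of bounded valence.

Frick and Grohe \cite{fg01} found a condition that includes both kinds
of classes, and the planar graphs as well. Roughly, a class is
\emph{locally tree-decomposable} if in linear time one can cover the
balls of any fixed radius by substructures of bounded tree-width. It has
\emph{bounded local tree-width} if the tree-width of a ball is bounded in
terms of its radius. (See Section~\ref{sec:cover} for the definitions.)

\begin{theorem}[Frick and Grohe \cite{fg01}]\label{thm:one}
For every locally tree-decomposable class $\CC$ of relational structures
and every first-order sentence $\phi$, one can decide in time $O(|A|)$
whether a given $\A\in\CC$ satisfies $\phi$.
\end{theorem}

\begin{theorem}[Frick and Grohe \cite{fg01}]\label{thm:two}
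For every class $\CC$ of relational structures of bounded local
tree-width, every first-order sentence $\phi$ and every $k\ge1$, one can
decide in time $O(|A|^{1+1/k})$ whether a given $\A\in\CC$ satisfies
$\phi$.
\end{theorem}

The original proof rests on several substantial results. Gaifman's
theorem \cite{gai82} rewrites $\phi$ into statements about scattered sets
of elements with a local property. Bodlaender's algorithm \cite{bod96}
decomposes the pieces of the cover. An extension of Courcelle's theorem
to formulas with a free variable \cite{ffg02} finds the elements with the
local property, and a further algorithm searches among them for a
scattered set.

Later work has mainly enlarged the classes. Dvo\v r\'ak, Kr\'al' and
Thomas \cite{dkt13} obtained linear time on classes of bounded expansion,
and Kazana and Segoufin \cite{ks20} gave another proof. Grohe, Kreutzer
and Siebertz \cite{gks17} obtained time $O(n^{1+\varepsilon})$ on nowhere
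dense classes, with a proof recently simplified by Grohe and Schweikardt
\cite{gs26}. Dreier, M\"ahlmann and Toru\'nczyk \cite{dmt26} reached all
monadically dependent graph classes, in time $O(n^{3+\varepsilon})$. The
nowhere dense theorem contains Theorem~\ref{thm:two}, but none of these
statements contains Theorem~\ref{thm:one}, because a locally
tree-decomposable class need not have bounded expansion
(Example~\ref{ex:pad}). One can, however, put newer parts into the
original proof. The locality theorem of Dreier and Toru\'nczyk
\cite{dt26} allows the scattered sets to be chosen greedily, and
\cite{dkt13} or \cite{ks20} can be applied to the pieces. The resulting
proof still needs a normal form theorem for locality, and it needs the
theory of augmentations of Ne\v set\v ril and Ossona de Mendez
\cite{no08} in place of the theorems of Bodlaender and Courcelle.

The proof given here needs none of these results. Its only prerequisites
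are the Ehrenfeucht--Fra\"iss\'e theorem, breadth-first search and radix
sort. It has two ingredients.

The first (Section~\ref{sec:loc}) replaces both the normal form and the
search for scattered sets. We colour each element by the type of a ball
around it. A two-line recurrence then produces sets
$U_1\subseteq\dots\subseteq U_q$, each a union of boundedly many balls,
such that the $i$th quantifier of $\phi$ may be restricted to $U_i$. The
closest earlier argument is that of Dreier, M\"ahlmann and Siebertz
\cite{dms23}. Building on \cite{ggk22,gppt22}, they show that distant sets
of the same local type are interchangeable, and they use this to guard
quantifiers by boundedly many clusters inside a recursive polynomial time
algorithm. We take this idea from them. Here it shrinks to a single game
and a single colouring of the elements, computed once for all
quantifiers.

The second ingredient (Section~\ref{sec:tw}) evaluates first-order
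formulas on structures of bounded tree-width. It is a quantifier
elimination with unary functions, a method due to
\cite{dg07,dkt13,ks20}, and our version is closest to that of Kazana and
Segoufin. The simplification is to take tree-width itself as the
invariant. It is maintained by the observation that the blocks of a
tree-decomposition may be enlarged by their images under a function of
the structure (Lemma~\ref{lem:image}). This makes augmentation sequences
and low tree-depth colourings unnecessary.

The use of covers follows \cite{fg01}. For Theorem~\ref{thm:two} we
construct them by a variant of the ball growing of Awerbuch and Peleg
\cite{ap90,pel93}. Everything we need from the papers mentioned above is
proved below.

\section{Preliminaries}
Vocabularies are finite, and structures $\A,\B,\dots$ have finite
non-empty universes $A,B,\dots$. They are relational unless stated
otherwise, and all structures in a class have the same vocabulary. We
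write $\ind{X}$ for the substructure induced on a set $X$. A \emph{tuple
of} $\A$ is a member of one of its relations. The \emph{size} $\|\A\|$ is
$|A|$ plus the total length of all tuples of $\A$.

Two distinct elements are \emph{adjacent} if they occur in a common
tuple, and $d(a,b)$ is the distance in the resulting graph. The
\emph{ball} $N_r(a)$ consists of the elements at distance at most $r$ from
$a$, and $N_r(X):=\bigcup_{a\in X}N_r(a)$. For each fixed $i$, the
conditions $d(x,y)\le i$ and $d(x,y)=i$ are first-order definable.

We write $(\A,\bar a)\equiv_q(\B,\bar b)$ if $\bar a$ in $\A$ and $\bar b$
in $\B$ satisfy the same formulas of quantifier rank at most $q$. In each
round of the \emph{Ehrenfeucht--Fra\"iss\'e game} on $(\A,\bar a)$ and
$(\B,\bar b)$, Spoiler picks an element of either structure and Duplicator
picks an element of the other. Duplicator wins if in the end the pairs
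$(a_i,b_i)$ together with the pairs picked form a partial isomorphism.

\begin{fact}[Ehrenfeucht, Fra\"iss\'e; see \cite{ef99}]\label{fact:ef}
Duplicator has a winning strategy in the $q$-round game on $(\A,\bar a)$
and $(\B,\bar b)$ if and only if $(\A,\bar a)\equiv_q(\B,\bar b)$. Over a
finite relational vocabulary there are, up to equivalence, only finitely
many sentences of quantifier rank at most $q$.
\end{fact}

As in \cite{fg01}, algorithms run on a unit cost RAM with addition and
subtraction. A structure has universe $\{1,\dots,n\}$ and is given by the
lists of its tuples. In time $O(\|\A\|)$ we can build for every element
its \emph{incidence list}, the list of the tuples containing it. Radix
sort orders $m$ tuples of fixed length over $\{1,\dots,n\}$ in time
$O(m+n)$. Hidden constants may depend on the vocabulary, the class, the
formulas and the numerical parameters, but never on the input structure.

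\section{Locality}\label{sec:loc}
In this section $\A$ is an arbitrary structure. Fix $q\ge1$ and let
$r:=2^q$. For $a\in A$, let $\LL(a)$ be the expansion of $\ind{N_r(a)}$ by
the unary relations
\[
D_i:=\{b\mid d(a,b)=i\}\qquad(0\le i\le r).
\]
Fix a finite set $\Phi$ of sentences over this expanded vocabulary that
contains, up to equivalence, all those of quantifier rank at most $q$. The
\emph{colour} of $a$ is the set of sentences in $\Phi$ that hold in
$\LL(a)$. There are at most $2^{|\Phi|}$ colours.

The following lemma is a variant of the exchange principle of
\cite{dms23}.

\begin{lemma}\label{lem:swap}
Let $b,c\in A$ have the same colour and $d(b,c)>2r$, and let $\bar a$ be a
tuple of elements outside $N_r(\{b,c\})$. Then
$(\A,\bar a,b)\equiv_{q-1}(\A,\bar a,c)$.
\end{lemma}

\begin{proof}
Let $h(x):=\min\{d(b,x),d(c,x)\}$. Duplicator will exchange the two balls
where $h$ is small and copy Spoiler's moves where $h$ is large. The gap
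between the two zones is halved in every round.

She follows winning strategies in two auxiliary $q$-round games. The first
has $\LL(b)$ on the left and $\LL(c)$ on the right, and the second has
$\LL(c)$ on the left and $\LL(b)$ on the right. The two balls are
disjoint, so on each of them the relations $D_i$ record $h$, and both
strategies preserve $h$. She opens the first game with the move $b$ on the
left, to which the answer must be $c$.

With $j$ rounds of the main game to go, she maintains an $\ell\ge0$ with
$\ell+2^{j+1}\le r$ such that every pair $(x,x')$ of the current position
satisfies one of the following:
\begin{enumerate}
\item it was played in an auxiliary game, and $h(x)=h(x')\le\ell$;
\item $x=x'$ and $h(x)\ge\ell+2^{j+1}$.
\end{enumerate}
At the start, $j=q-1$ and $\ell=0$ will do. Suppose that Spoiler picks
$x$, on either side. If $h(x)\le\ell+2^j$, then on that side $x$ belongs
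to exactly one auxiliary game. Duplicator answers as in that game and
increases $\ell$ by $2^j$. Otherwise she answers $x$ and leaves $\ell$
unchanged. In both cases the invariant holds for $j-1$. Neither auxiliary
game lasts more than $q$ rounds.

At the end $\ell+2\le r$, so the sets $N_\ell(b)$, $N_\ell(c)$ and
$\{x\mid h(x)\ge\ell+2\}$ are disjoint and no tuple of $\A$ meets two of
them. The final position consists of a partial isomorphism from the first
set to the second, one from the second to the first, and a part of the
identity on the third. Hence it is a partial isomorphism.
\end{proof}

Now let $U_0:=\emptyset$, and for $i=1,\dots,q$ let
\begin{equation}\label{eq:U}
\begin{aligned}
S_i&:=\text{a set consisting of one element of $A\setminus N_{2r}(U_{i-1})$
of each colour occurring there},\\
U_i&:=N_{2r}(U_{i-1}\cup S_i).
\end{aligned}
\end{equation}
Let $\A^*$ be the expansion of $\ind{U_q}$ by the unary relations
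$U_1,\dots,U_q$.

\begin{proposition}\label{prop:restrict}
Let $\phi=Q_1x_1\dots Q_qx_q\,\theta$, where $Q_i\in\{\exists,\forall\}$
and $\theta$ is quantifier-free, and let
\[
\phi^*:=(Q_1x_1\in U_1)\dots(Q_qx_q\in U_q)\,\theta .
\]
Then $\A\models\phi$ if and only if $\A^*\models\phi^*$.
\end{proposition}

\begin{proof}
Let $\phi_i$ and $\phi_i^*$ be $\phi$ and $\phi^*$ without their first $i$
quantifiers. We show by downward induction on $i$ that
$\A\models\phi_i(\bar a)\iff\A^*\models\phi_i^*(\bar a)$ for all
$i$-tuples $\bar a$ over $U_i$. For $i=q$ this holds because $\theta$ is
quantifier-free, and the case $i=0$ is the proposition.

To pass from $i$ to $i-1$, let $\bar a$ be an $(i-1)$-tuple over
$U_{i-1}$ and let $b\in A\setminus U_i$. Then $b\notin N_{2r}(U_{i-1})$,
so some $c\in S_i$ has the colour of $b$. We have $d(b,c)>2r$ because
$N_{2r}(c)\subseteq U_i$, and both $b$ and $c$ have distance greater than
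$2r$ from all entries of $\bar a$. By Lemma~\ref{lem:swap},
$\A\models\phi_i(\bar a,b)\iff\A\models\phi_i(\bar a,c)$. Since
$c\in U_i$, the truth value of $Q_ix_i\,\phi_i(\bar a,x_i)$ in $\A$ does
not change when $x_i$ is restricted to $U_i$. Now apply the induction
hypothesis.
\end{proof}

\section{Tree-width}\label{sec:tw}
A \emph{tree-decomposition} of $\A$ is a tree whose nodes carry subsets of
$A$, called \emph{blocks}, such that the nodes whose blocks contain a
given element form a non-empty subtree, and each tuple of $\A$ lies within
some block. Its \emph{width} is the largest size of a block minus one, and
the \emph{tree-width} $\tw(\A)$ is the least possible width. Deleting
elements or tuples and adding unary relations do not increase the
tree-width.

The aim of this section is Proposition~\ref{prop:tw}, the evaluation of
formulas in linear time. Tree-decompositions occur only in the analysis.
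We begin with the standard degeneracy argument (cf.\ \cite{dkt13}).

\begin{lemma}\label{lem:own}
Fix $k\ge1$ and $w\ge0$. Given $R\subseteq A^k$ such that $(A,R)$ has
tree-width at most $w$, one can in time $O(|A|)$ assign to each tuple in
$R$ one of its entries, its \emph{owner}, so that no element owns more
than $(w+1)^k$ tuples.

In particular, $\|\A\|=O(|A|)$ for structures $\A$ of tree-width at most
$w$.
\end{lemma}

\begin{proof}
Root a tree-decomposition of width at most $w$, and take an element $a$
whose topmost block $B$ is as deep as possible. An element adjacent to $a$
occurs in a block at or below $B$, and its own topmost block is not deeper
than $B$, so it belongs to $B$. Hence $a$ occurs in at most $(w+1)^k$
tuples.

The same holds in every induced substructure. We can therefore repeatedly
pick an element that occurs in at most $(w+1)^k$ remaining tuples, make it
their owner, and delete it together with them. With a counter for each
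element and a list of the elements whose counter is small enough, this
takes time $O(|A|+|R|)$, and it shows that $|R|\le(w+1)^k|A|$.
\end{proof}

A \emph{functional structure} has only unary relations and unary
functions. In its tree-decompositions we require that $a$ and $f(a)$ share
a block, for every element $a$ and each of its functions $f$. Every term
over such a vocabulary contains exactly one variable.

\begin{lemma}\label{lem:image}
Let $\F$ be a functional structure of tree-width at most $w$, and let
$s_1(y),\dots,s_k(y)$ be terms with $\ell$ occurrences of function symbols
in total. Then $\F$ has a tree-decomposition of width less than
$2^\ell(w+1)$ in which, for every $b\in F$, some block contains all of
$b,s_1(b),\dots,s_k(b)$.
\end{lemma}

\begin{proof}
Let $f$ be a function of $\F$. Replacing every block $B$ of a
tree-decomposition of $\F$ by $B\cup f(B)$ gives another one. Indeed, the
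new subtree of an element $a$ is the union of the old subtrees of $a$ and
of all $b\in f^{-1}(a)$, and each of the latter meets the old subtree of
$a$. Perform this step once for each occurrence of a function symbol,
going through each term from the inside out.
\end{proof}

The next lemma says that a few candidates suffice to satisfy a fixed
number of inequalities. It is the familiar branching argument for
representative families; see \cite{mon85} and, for unary functions,
\cite{dg06,ks20}.

\begin{lemma}\label{lem:rep}
Fix $m\ge0$. Given a non-empty set $Y$ and functions $t_1,\dots,t_m$ on
$Y$, one can in time $O(|Y|)$ compute a set $Y'\subseteq Y$ of at most
$(m+1)!$ elements with the following property. For all $e_1,\dots,e_m$, if
some $b\in Y$ satisfies $\bigwedge_{j}t_j(b)\ne e_j$, then so does some
$b\in Y'$.
\end{lemma}

\begin{proof}
Pick $b_0\in Y$. For each $j\le m$ such that
$Y_j:=\{b\in Y\mid t_j(b)\ne t_j(b_0)\}$ is non-empty, apply the lemma
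recursively to $Y_j$ and the $m-1$ functions other than $t_j$. Let $Y'$
consist of $b_0$ and the elements of the resulting sets $Y_j'$. Then
$|Y'|\le1+m\cdot m!\le(m+1)!$. If $b_0$ is not a solution, then
$e_j=t_j(b_0)$ for some $j$. In this case the $j$th inequality says
precisely that $b\in Y_j$, so $Y_j'$ contains a solution if $Y$ does.
\end{proof}

\begin{lemma}\label{lem:qe}
Let $w\ge0$, and let $\psi(\bar x,y)$ be a quantifier-free formula over a
functional vocabulary, with $\bar x$ non-empty. Then there are a number
$w'$, a quantifier-free formula $\psi'(\bar x)$ over a larger functional
vocabulary, and a linear time algorithm that expands any given $\F$ of
tree-width at most $w$ to a structure of tree-width at most $w'$ in which
$\exists y\,\psi$ and $\psi'$ are equivalent.
\end{lemma}

\begin{proof}
The disjuncts of a disjunctive normal form can be treated one after the
other. We may thus assume that $\psi$ is a conjunction of literals, which
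we write as
\[
\alpha(\bar x)\wedge\beta(y)\wedge
\bigwedge_{i=1}^k s_i(y)=u_i(\bar x)\wedge
\bigwedge_{j=1}^m t_j(y)\ne v_j(\bar x)
\]
with terms $s_i,u_i,t_j,v_j$. We may also assume that $k\ge1$. Otherwise
add a constant function $o$ to $\F$, put its value into every block, and
add the conjunct $o(y)=o(x_1)$.

Call $(s_1(b),\dots,s_k(b))$ the \emph{key} of $b$. Let $K$ be the set of
keys of the elements satisfying $\beta$, and for $\bar c\in K$ let
$Y_{\bar c}$ be the set of those elements satisfying $\beta$ that have key
$\bar c$. We compute these sets by radix sort, and we apply
Lemma~\ref{lem:rep} with $t_1,\dots,t_m$ to obtain subsets $Y'_{\bar c}$.
This takes linear time because the $Y_{\bar c}$ are disjoint.

Let $w'$ be the bound on the width that Lemma~\ref{lem:image} gives for
$s_1,\dots,s_k$. The decomposition from that lemma shows that $(F,K)$ has
tree-width at most $w'$, so Lemma~\ref{lem:own} assigns owners to the
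keys. We store each set $Y'_{\bar c}$ at the owner of $\bar c$. At most
$p:=(w'+1)^k(m+1)!$ elements are stored at any $a\in F$. List them as
$g_1(a),\dots,g_p(a)$, filling unused places with $a$, and expand $\F$ by
the functions $g_1,\dots,g_p$.

If $g_j(a)=b\ne a$, then $a$ is an entry of the key of $b$. Hence the
decomposition from Lemma~\ref{lem:image} is also one of the expansion,
which therefore has tree-width at most $w'$. Let
\[
\psi'(\bar x):=\bigvee_{i=1}^k\bigvee_{j=1}^p
\psi\big(\bar x,g_j(u_i(\bar x))\big).
\]
Clearly $\psi'$ implies $\exists y\,\psi$. Conversely, suppose that
$\psi(\bar a,b)$ holds. Then $b\in Y_{\bar c}$ for
$\bar c=(u_1(\bar a),\dots,u_k(\bar a))$. By Lemma~\ref{lem:rep} with
$e_j=v_j(\bar a)$, we have $\psi(\bar a,b')$ for some $b'\in Y'_{\bar c}$.
The owner of $\bar c$ is one of the $u_i(\bar a)$, so
$b'=g_j(u_i(\bar a))$ for some $i$ and $j$.
\end{proof}

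\begin{proposition}\label{prop:tw}
Fix $w\ge0$ and a first-order formula $\chi(x)$. Given a relational
structure $\A$ of tree-width at most $w$, one can compute
$\{a\in A\mid\A\models\chi(a)\}$ in time $O(|A|)$. In particular,
sentences can be evaluated in this time.
\end{proposition}

\begin{proof}
We first make $\A$ functional. For each relation $R$ and each
$(a_1,\dots,a_k)\in R$, add a new element $e$, put it into a unary
relation $P_R$, and set $f_i(e):=a_i$ for $i\le k$. All other values are
$f_i(b):=b$. Mark $A$ by a unary relation and drop the original relations.
The new structure has $O(|A|)$ elements by Lemma~\ref{lem:own}. Its
tree-width is at most $w+1$, since we can attach a leaf with block
$\{e,a_1,\dots,a_k\}$ to a block containing the tuple. In $\chi$, restrict
the quantifiers to $A$ and replace each atom $Rx_1\dots x_k$ by
$\exists z\,(P_Rz\wedge\bigwedge_if_i(z)=x_i)$.

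Now bring the formula into prenex form, write $\forall$ as
$\neg\exists\neg$, and remove the quantifiers from the inside out by
Lemma~\ref{lem:qe}, always counting $x$ among the variables $\bar x$. The
resulting quantifier-free formula is evaluated at each $a\in A$ in
constant time.
\end{proof}

\section{Local tree-width and tree covers}\label{sec:cover}

\begin{definition}[\cite{fg01}]
An \emph{$(r,w)$-tree cover} of $\A$ is a family $\T$ of subsets of $A$
such that each ball $N_r(a)$ is contained in a member of $\T$ and
$\tw(\ind T)\le w$ for all $T\in\T$. Its \emph{size} is
$\|\T\|:=\sum_{T\in\T}|T|$.
\begin{enumerate}
\item A class $\CC$ has \emph{bounded local tree-width} if, for some
function $f$, we have $\tw(\ind{N_r(a)})\le f(r)$ for all $\A\in\CC$,
$a\in A$ and $r\ge0$.
\item It is \emph{locally tree-decomposable} if, for some function $f$,
there is an algorithm that computes from $\A\in\CC$ and $r$ an
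$(r,f(r))$-tree cover of $\A$, where for each fixed $r$ both the running
time and the size of the cover are $O(|A|)$.
\end{enumerate}
\end{definition}

Clearly (2) implies (1). If $\T$ is an $(r,w)$-tree cover with $r\ge1$,
then every element and every tuple of $\A$ lies within a member of $\T$.
So Lemma~\ref{lem:own} gives
\begin{equation}\label{eq:size}
\|\A\|\le\sum_{T\in\T}\|\ind T\|=O(\|\T\|).
\end{equation}

In the next two lemmas, $\CC$ is a class of bounded local tree-width and
$f$ is as in (1). An observation like the first is also used in
\cite{fg01}.

\begin{lemma}\label{lem:balls}
Let $\A\in\CC$ and $\emptyset\ne U\subseteq N_\rho(S)$, where $|S|\le s$.
Then $\tw(\ind U)\le f(s(2\rho+1))$.
\end{lemma}

\begin{proof}
It suffices to consider a connected component $X$ of $\ind U$. Let
$a\in X$. The distance from $a$ in $\A$ differs by at most one between
adjacent elements, so its values on $X$ form an interval of integers
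starting at $0$. It takes at most $2\rho+1$ values on each ball of radius
$\rho$. Hence $X\subseteq N_{s(2\rho+1)}(a)$.
\end{proof}

The second lemma is needed only for Theorem~\ref{thm:two}.

\begin{lemma}[cf.\ \cite{ap90,pel93,fg01}]\label{lem:grow}
Fix $k,r\ge1$. There is a $w$ such that, given $\A\in\CC$ with $n$
elements, one can compute an $(r,w)$-tree cover of $\A$ of size
$O(n^{1+1/k})$ in time $O(n^{1+1/k})$.
\end{lemma}

\begin{proof}
Let $\rho_0:=0$, $\rho_{i+1}:=2\rho_i+r$ and $w:=f(\rho_k)$. Let $\Delta$
be the least power of two with $\Delta^k\ge n$.\footnote{Additions
suffice here: $\Delta$ is found by repeated doubling, and
$\Delta|N_{\rho_i}(a)|$ by adding $\Delta$ once for each element visited.}
Go through the elements of $A$, all of which are initially unmarked. When
an unmarked element $a$ is reached, run a breadth-first search from $a$ to
find the least $i$ with
\[
|N_{\rho_{i+1}}(a)|\le\Delta\,|N_{\rho_i}(a)|.
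\]
We have $i<k$, since otherwise $|N_{\rho_k}(a)|>\Delta^k\ge n$. Call $a$ a
\emph{centre of level $i$}, add $T:=N_{\rho_{i+1}}(a)$ to $\T$, and mark
all elements of $N_{2\rho_i}(a)$.

The set $T$ contains the $r$-ball of every element just marked, and it is
contained in $N_{\rho_k}(a)$. So in the end $\T$ is an $(r,w)$-tree cover.
Two centres of level $i$ have distance greater than $2\rho_i$, and thus
their $\rho_i$-balls are disjoint. The sets added at one level therefore
have total size at most $\Delta n$, and those of all levels at most
$k\Delta n=O(n^{1+1/k})$.

The search from $a$ reads only the incidence lists of elements at distance
less than $\rho_{i+1}$ from $a$. All tuples in these lists lie within $T$,
so the search takes time $O(\|\ind T\|)=O(|T|)$. The time for building the
incidence lists is bounded by \eqref{eq:size}.
\end{proof}

The following example justifies a remark in the introduction and plays no
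role in the proofs.

\begin{example}\label{ex:pad}
There is a class of graphs of bounded local tree-width and unbounded
average degree \cite[Section~6]{fg01}. Add $n^3$ isolated vertices to each
of its $n$-vertex members. Now all $r$-balls can be listed in linear time,
so the new class is locally tree-decomposable. It does not have bounded
expansion, because its subgraphs have unbounded average degree.
\end{example}

\section{The main algorithm}
Fix a sentence $\phi$ in prenex form with $q\ge1$ quantifiers. Let
$r=2^q$, the set $\Phi$ and the colours be as in Section~\ref{sec:loc}.

It remains to compute the colours. An element with a long incidence list
may belong to many members of a cover, so we cannot afford to read its
whole list each time. As in \cite{fg01}, we stop reading as soon as the
list leaves the current member.

\begin{lemma}\label{lem:colour}
Fix $w\ge0$. Given a structure $\A$ and an $(r+1,w)$-tree cover $\T$ of
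$\A$, one can compute the colours of all elements in time $O(\|\T\|)$.
\end{lemma}

\begin{proof}
By \eqref{eq:size} we have time to build the incidence lists. We treat
each $T\in\T$ in time $O(|T|)$. First number its elements $1,\dots,|T|$ in
an array indexed by $A$. The same array serves for all $T$, and the
entries are erased after use.

For each $a\in T$, read its incidence list until a tuple with an entry
outside $T$ appears, and let $M$ be the set of those $a$ for which this
happens. Let $\B$ be the structure with universe $T$ whose tuples are
those of $\A$ that contain an element of $T\setminus M$. All these tuples
have been read and lie within $T$, and radix sort on the new numbers
removes repetitions. Thus $\tw(\B)\le w$, and we obtain $\B$ and $M$ in
time $O(\|\ind T\|)=O(|T|)$.

Call $a\in T$ \emph{inner} if its $r$-ball in $\B$ does not meet $M$. An
element of $T\setminus M$ occurs in the same tuples in $\B$ as in $\A$.
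Hence, for inner $a$, the structure $\LL(a)$ is the same whether it is
formed in $\B$ or in $\A$. Being inner is first-order definable in
$(\B,M)$. So is the condition $\LL(x)\models\chi$, for each $\chi\in\Phi$:
restrict the quantifiers of $\chi$ to $N_r(x)$ and replace $D_iy$ by
$d(x,y)=i$. Proposition~\ref{prop:tw} therefore yields the inner elements
and their colours in time $O(|T|)$.

Finally, every $a\in A$ is inner for some $T$. For if
$N_{r+1}(a)\subseteq T$, then no element of $N_r(a)$ belongs to $M$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\fbox{\parbox{12cm}{
\textbf{Input:} $\A\in\CC$

\medskip
\begin{tabular}{rl}
\textit{1.}&compute an $(r+1,w)$-tree cover $\T$ of $\A$\\
\textit{2.}&compute the colour of every element\\
\textit{3.}&$U_0:=\emptyset$\\
\textit{4.}&\textbf{for} $i=1$ \textbf{to} $q$ \textbf{do}\\
\textit{5.}&\qquad $S_i:=$ one element of each colour from
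  $A\setminus N_{2r}(U_{i-1})$, where there is one\\
\textit{6.}&\qquad $U_i:=N_{2r}(U_{i-1}\cup S_i)$\\
\textit{7.}&\textbf{od}\\
\textit{8.}&\textbf{if} $(\ind{U_q},U_1,\dots,U_q)\models\phi^*$
  \textbf{then} ACCEPT \textbf{else} REJECT \textbf{fi}
\end{tabular}
}}
\end{center}
\caption{Deciding whether $\A\models\phi$.}\label{fig:main}
\end{figure}

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:two}]
The algorithm is shown in Figure~\ref{fig:main}. Lines 3--7 carry out the
recurrence \eqref{eq:U}, so the answer is correct by
Proposition~\ref{prop:restrict}.

In Line 1, $w$ is a suitable constant. If $\CC$ is locally
tree-decomposable, then by definition the time for this line and the size
$\|\T\|$ are $O(|A|)$. If $\CC$ has bounded local tree-width, then by
Lemma~\ref{lem:grow} they are $O(|A|^{1+1/k})$. It thus suffices to
perform the other lines in time $O(\|\T\|)$.

For Line 2 this is Lemma~\ref{lem:colour}. Lines 3--7 consist of $2q$
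breadth-first searches and $q$ passes through $A$. Together with the
construction of the structure $\A^*$ in Line 8, they take time
$O(\|\A\|)$, which is $O(\|\T\|)$ by \eqref{eq:size}. By \eqref{eq:U},
\[
U_q\subseteq N_{2rq}(S_1\cup\dots\cup S_q)
\qquad\text{and}\qquad
|S_1\cup\dots\cup S_q|\le q\,2^{|\Phi|}.
\]
In both theorems $\CC$ has bounded local tree-width, so
Lemma~\ref{lem:balls} bounds the tree-width of $\A^*$ by a constant. By
Proposition~\ref{prop:tw}, the test in Line 8 takes time $O(|A|)$.
\end{proof}

\section{Concluding remarks}

\paragraph{Where the savings come from.}
Each of the theorems we avoid provides more than the algorithm needs.
Gaifman's theorem gives one sentence that is equivalent to $\phi$ in all
structures. To do so it has to record how many distant elements of each
local type exist, and this leads to scattered sets. We only compare two
elements of the same structure, and Duplicator answers a distant move by
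copying it. Nor do we have to compare two nearby elements, whose balls
overlap, since everything near a representative is kept in $U_i$.
Courcelle's theorem handles quantifiers over sets, and
Section~\ref{sec:tw} does not reprove it. A quantifier over elements needs
only boundedly many witnesses for each key, and a greedy deletion order is
enough to store them.

\paragraph{Dependence on the formula size.}
The set $\Phi$ and all formulas used above can be computed from $\phi$ and
the width bounds. The constants, however, grow non-elementarily with
$\phi$. Unless $\mathrm{FPT}=\mathrm{AW}[*]$, this cannot be avoided even
on trees \cite{fg04}.

\paragraph{Further research.}
Frick and Grohe asked whether time $O(\|\A\|)$ can be achieved on every
class of bounded local tree-width. Our proof does not answer this. As in
theirs, the running time is governed by the cover.

\end{document}
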